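\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
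\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mah}{Mah}
\DeclareMathOperator{\re}{Re}

\title[Lower tail of the minimum modulus]{The lower tail of the minimum modulus of random Littlewood polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the distribution function of the minimum modulus of a random trigonometric polynomial with $\pm1$ coefficients, with its atom at zero removed, is asymptotically linear down to the scale $\exp(-n^{1/2-\e})$. Outside an explicit rare event concerning roots of unity of large order, the same law holds down to $\exp(-n/\log^{60}n)$. The latter scale is optimal up to the power of the logarithm.
\end{abstract}
\maketitle

\section{Introduction}

Put $N=2n+1$, let $\xi_0,\dots,\xi_{N-1}$ be independent uniform signs, and set
\[
F(z):=\sum_{j=0}^{N-1}\xi_jz^j,\qquad P(x):=\frac{e^{-inx}}{\sqrt N}F(e^{ix}),\qquad m_n:=\min_{x\in\bT}|P(x)|,
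\]
where $\bT=\bR/2\pi\bZ$. The typical size of $m_n$ is $1/n$, and we ask how likely it is to be much smaller. Its law can have a large atom at zero: if $3\mid N$, then $F$ vanishes at $e^{2\pi i/3}$ with probability of order $1/n$. Our first result says that, apart from this atom, the discreteness of the coefficients is invisible at stretched exponentially small scales. Throughout, $\lambda:=\sqrt{\pi/3}$, and $\e\in(0,1/10)$ is fixed.

\begin{theorem}\label{thm:one}
Uniformly for $\exp(-n^{1/2-\e})\le\tau\le1$, as $n\to\infty$,
\[
\bP\Big(0<m_n\le\frac\tau n\Big)=\lambda\tau\big(1+O(\tau)+o(1)\big).
\]
\end{theorem}

Below this range there is only one possible obstruction until the scale is nearly exponential. Define the events
\begin{align*}
\cC&:=\{F(\zeta)=0\text{ for some root of unity }\zeta\},\\
\cR(Q)&:=\{|F(\zeta)|\le\sqrt Ne^{-q}\text{ for some root of unity $\zeta$ of order }q\in(Q,n/2]\}.
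\end{align*}

\begin{theorem}\label{thm:two}
Let $\cR:=\cR(n^{1/2-\e})$. Then $\bP(\cR)\le\exp(-\frac32n^{1/2-\e})$ for large $n$, and uniformly for $\exp(-n/\log^{60}n)\le\tau\le1$,
\[
\bP\Big(\Big\{0<m_n\le\frac\tau n\Big\}\setminus\cR\Big)=\lambda\tau\big(1+O(\tau)+o(1)\big).
\]
\end{theorem}

Every probability here is a multiple of $2^{-N}$, so the range of $\tau$ is best possible up to the power of the logarithm. We have not tried to lower the exponent $60$. Without removing $\cR$ we still get a nearly exponential bound.

\begin{theorem}\label{thm:three}
For large $n$ and $\log^6n\le t\le n/\log^{60}n$,
\[
\bP\big(\{m_n\le e^{-t}\}\setminus\cC\big)\le\exp(-t/\log^3n).
\]
\end{theorem}

When $N$ is prime the atom at zero is negligible, and the result takes the form familiar from random matrix theory.

\begin{corollary}\label{cor:prime}
If $N$ is a large prime, then uniformly for all $\tau\ge0$,
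\[
\bP(m_n\le\tau/n)\le(\lambda+o(1))\tau+2\exp(-n^{1/2-\e}).
\]
\end{corollary}

\subsection{Background}
The problem of the size of $m_n$ is due to Littlewood \cite{Lit}. After work of Kashin \cite{Kas}, Konyagin \cite{Kon94} showed that $m_n\le n^{-1+o(1)}$ with high probability. Konyagin and Schlag \cite{KS} proved that $\limsup_n\bP(m_n\le\tau/n)\le C\tau$ for each fixed $\tau$. Yakir and Zeitouni \cite{YZ} found that $nm_n$ has an exponential limit when the coefficients are Gaussian, and Cook and Nguyen \cite{CN} showed that the limit is universal. These theorems concern fixed $\tau$, and the local estimates behind them are at polynomial scales.

A comment on the constant is needed. The rate for complex coefficients is $2\sqrt{\pi/3}$, and \cite{YZ,CN} state this value for real coefficients as well. In the real case $|P|$ is even, so small minima come in pairs and the rate is halved. This is the origin of our $\lambda$.

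Cook and Nguyen compare $m_n$ with the least singular value of a random matrix. For matrices, the limit law is complemented by a linear lower tail with an exponentially small error, proved by Rudelson and Vershynin \cite{RV}, and with the sharp constant by Sah, Sahasrabudhe and Sawhney \cite{SSS}. Theorems \ref{thm:one} and \ref{thm:two} are counterparts of these results for Littlewood's problem.

Two recent papers are close to ours. Drogin and Hern\'andez \cite{DH} study $P(x)$ at a single point. They prove a local limit theorem at scale $\exp(-c\log^2n)$ for Diophantine $x$, and at scale $\exp(-c\sqrt n/\log n)$ when $\cos x\in\mathbb Q\setminus\frac12\bZ$. To control the minimum we need finer estimates, at all points, including those very close to roots of unity. Kogler \cite{Kog}, building on Breuillard and Varj\'u \cite{BV}, bounds the probability that a random $0/1$ polynomial has a reciprocal non-cyclotomic factor by $C\exp(-cn/\log^4n)$. This covers exact zeros on the circle, whereas Theorem \ref{thm:three} concerns near-zeros.

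We do not know whether $\cR$ can be omitted from Theorem \ref{thm:two}. The difficulty is Myerson's question \cite{My} of how small a non-zero sum of roots of unity can be. The bound obtained from the algebraic norm suffices for orders up to $n^{1/2-\e}$, and this determines the range in Theorem \ref{thm:one}.

\subsection{Structure of the proof}
The characteristic function of $P(x)$ is large at a frequency $\eta$ when the sequence $\re(\eta e^{ijx})$, suitably scaled, stays near the integers. Such frequencies correspond to short vectors of a lattice of dimension $n/\mathrm{polylog}(n)$. Konyagin \cite{Kon92} introduced, modulo a prime, the idea of showing that a short vector satisfies an integer recurrence and then applying Dobrowolski's theorem; see also \cite{BV}. A bound on the shortest vector does not reach nearly exponential scales, so we count all short vectors instead.

By the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS}, there can be many short vectors only if there is a dense sublattice. In Section \ref{sec:lattice} we show that the densest sublattice is the solution space of a cyclotomic recurrence, and we estimate its determinant. Section \ref{sec:ball} turns this into a local limit theorem away from roots of unity, and into a small ball estimate near them. In Sections \ref{sec:upper} and \ref{sec:lower} we count near-minima by the local linearization of \cite{KS,YZ}, and apply the first and second moment methods.

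\subsection{Two elementary estimates}
Write $\ell:=\log n$, and assume from now on that $n$ is large. Let $\phi$ be Euler's function and $\Phi_q$ the $q$-th cyclotomic polynomial. Recall that $q\le2\phi(q)\log\ell$ for $q\le n$.

Suppose that $q\le n$, $|z|=1$, and the nearest primitive $q$-th root of unity is at arc distance $y$ from $z$. For $i\ge2$, the $i$-th nearest one is at Euclidean distance at least $2(i-1)/q$. Since $(\phi-1)!\ge(\phi/e)^{\phi-1}$, we get
\begin{equation}\label{eq:cyc}
2^{-\phi(q)}|\Phi_q(z)|\ge y\,\ell^{-\phi(q)}.
\end{equation}

Next, let $G$ be a real monic polynomial of degree $d\le4$ whose roots $z_1,\dots,z_d$, listed with multiplicity, lie on the unit circle. Let $S$ be the shift on sequences, and let $V$ be the $d$-dimensional space of real sequences $v=(v_j)_{j\in\bZ}$ with $G(S)v=0$. Write $|v|_J$ for the Euclidean norm of $v$ on an interval $J\subset\bZ$. For intervals $J'\subset J$ with $|J'|\ge10$,
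\begin{equation}\label{eq:reg}
\max_{j\in J}v_j^2\le C|v|_J^2/|J|,\qquad |v|_J\le(2|J|/|J'|)^C|v|_{J'},
\end{equation}
with $C$ absolute. Indeed, for $D\ge d$ put $D'=\lfloor D/d\rfloor$ and $u_i=\frac1{D'}\sum_{l=1}^{D'}z_i^lX^{-l}$. The polynomial $X^D\prod_i(1-u_i)$ is monic and divisible by $G$, and its non-leading coefficients have Euclidean norm at most $2^d/\sqrt{D'}$. Hence $v_{j+D}^2\le\frac CD\sum_{i<D}v_{j+i}^2$, and likewise for the reversed sequence. This gives the first inequality in \eqref{eq:reg}. The second follows by adding one index at a time.

\subsection*{Notation}
The constants $c,C$, and those implied by $\ll$ and $O(\cdot)$, depend at most on $\e$. Terms $o(1)$ are uniform in $x$ and $\tau$. We identify $x\in\bT$ with $e^{ix}$ and use arc length for distances on the circle. For $J\subset[0,N)$, $P_J$ is the part of $P$ that involves the signs $\xi_j$ with $j\in J$. We fix
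\[
L:=n/\ell^{58},\quad R:=e^{3L},\quad\theta:=\ell^{-25},\quad T:=\lceil\ell^{54}\rceil,\quad M_0:=\lfloor N/10T\rfloor,\quad\gamma:=\e/10.
\]
We often use the deterministic bounds $\|P'\|_\infty\le n^{3/2}$ and $\|P''\|_\infty\le n^{5/2}$.

\section{Dense sublattices and linear recurrences}\label{sec:lattice}

Let $\Lambda$ be a lattice of full rank in a Euclidean space of dimension $M$. For a subspace $W$ spanned by lattice vectors, let $\det W$ be the covolume of $\Lambda\cap W$, with $\det\{0\}=1$. Call $W$ \emph{extremal} if it minimizes $\theta^{-\dim W}\det W$ and has the largest dimension among the minimizers. This is a step in the canonical filtration of $\Lambda$; see \cite{Gra}. Give quotient lattices the quotient norm. Comparing an extremal $W$ with smaller and larger subspaces shows:
\begin{itemize}
\item[(E1)] every quotient lattice of $\Lambda\cap W$, including itself, has determinant at most $\theta^{\mathrm{rank}}$;
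\item[(E2)] every non-zero sublattice of $\Lambda/W$ has determinant greater than $\theta^{\mathrm{rank}}$.
\end{itemize}

Write $\Theta_s(\Lambda):=\sum_{K\in\Lambda}e^{-\pi\|K\|^2/s^2}$ and $t_M:=10(\log M+2)$. The reverse Minkowski theorem \cite[Theorem 1.2]{RS} states that if a lattice has rank at most $M$ and all its sublattices have determinant at least $1$, then its value of $\Theta_{1/t_M}$ is at most $3/2$.

\begin{lemma}\label{lem:mass}
Let $W$ be extremal, $k=\dim W$, and $s\ge\pi t_M^2/\theta^2$. Then
\[
\sum_{K\in\Lambda}e^{-s\|K\|^2}\le\frac94\,\frac{(\theta t_M)^k}{\det W}.
\]
If $k=0$, the sum over $K\ne0$ is at most $\exp(\pi t_M^2-s\theta^2)$.
\end{lemma}

\begin{proof}
Put $t=t_M$ and $\Lambda'=\Lambda\cap W$. By Poisson summation, a translate of $\Lambda'$ has no more Gaussian mass than $\Lambda'$. Hence $\Theta_{\theta/t}(\Lambda)\le\Theta_{\theta/t}(\Lambda')\Theta_{\theta/t}(\Lambda/W)$, and the last factor is at most $3/2$ by (E2). By (E1), every sublattice of the dual $\Lambda'^*$ has determinant at least $\theta^{-\mathrm{rank}}$. Therefore
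\[
\Theta_{\theta/t}(\Lambda')\le\Theta_{\theta t}(\Lambda')=\frac{(\theta t)^k}{\det W}\Theta_{1/\theta t}(\Lambda'^*)\le\frac32\frac{(\theta t)^k}{\det W}.
\]
If $k=0$, combine $\Theta_{\theta/t}(\Lambda)\le3/2$ with the fact that non-zero vectors have norm greater than $\theta$.
\end{proof}

Let $V$ be as in \eqref{eq:reg}, and let $V_M\subset\bR^M$ be its restriction to $[0,M)$. We equip $\bZ^M$ with the norm
\[
\|K\|^2:=\dist(K,V_M)^2+R^{-2}|K|^2,
\]
where $|\cdot|$ and $\dist$ are the standard Euclidean ones. The symbol $\det W$ refers to this norm, and $\vol W\ge1$ denotes the standard covolume of $W\cap\bZ^M$. We identify $\bR^M$ with the space $\bR[X]_{<M}$ of polynomials of degree less than $M$, and take orthogonal complements in the standard scalar product.

\begin{lemma}\label{lem:rec}
There is $M\in[M_0,2M_0]$ for which $\bZ^M$ has an extremal subspace $W$ of dimension $k\le12L$ satisfying
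\[
W^\perp=A\cdot\bR[X]_{<M-k},\qquad A=X^a\prod_s\Phi_s^{k_s},\qquad\deg A\le k.
\]
\end{lemma}

\begin{proof}
For each $M\ge M_0$ choose an extremal subspace $W_M$, of dimension $k(M)$. On any subspace $W$, the form $\|\cdot\|^2$ has all eigenvalues at least $R^{-2}$, and at most $d$ of them are below $1$. Thus
\begin{equation}\label{eq:triv}
\det W\ge R^{-d}\vol W\ge e^{-12L}\vol W,
\end{equation}
and (E1) gives $k(M)\le12L$.

Deleting the first or the last coordinate is a homomorphism $\bZ^{M+1}\to\bZ^M$. It does not increase $\|\cdot\|$, because $V$ is shift invariant. Under either map, the image of $W_{M+1}\cap\bZ^{M+1}$ in $\bZ^M/W_M$ is a contracted copy of a quotient lattice, so it has determinant at most $\theta^{\mathrm{rank}}$ by (E1). By (E2) the image is zero. So both maps send $W_{M+1}$ into $W_M$. In terms of $I_M:=W_M^\perp\ne0$, this says
\[
I_M+XI_M\subset I_{M+1}.
\]
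Since $\dim(I_M+XI_M)\ge\dim I_M+1$, the sequence $k(M)$ is non-increasing. Hence $k(M)=k(M+1)$ for some $M\in[M_0,2M_0]$, and for this $M$ we have $\dim(I_M+XI_M)=\dim I_M+1$.

Any non-zero space $I$ of polynomials with $\dim(I+XI)=\dim I+1$ has the form $A\cdot\bR[X]_{<\dim I}$. This is clear in dimension one. Otherwise $I':=\{f\in I:Xf\in I\}$ has dimension $\dim I-1$, so $I'+XI'=I$, and induction applies to $I'$.

Put $W=W_M$ and $k=k(M)$. As $W^\perp$ is rational, we may take $A$ to be a primitive integer polynomial, and $\deg A\le k$. By Gauss's lemma, the $X^iA$ with $i<M-k$ form a basis of $W^\perp\cap\bZ^M$. This lattice has the same covolume as $W\cap\bZ^M$, so Gram--Schmidt gives
\begin{equation}\label{eq:gs}
\vol W=\prod_{i=0}^{M-k-1}\min\big\{|Af|:f\in\bR[X]\text{ monic of degree }i\big\}.
\end{equation}
By Landau's inequality, each factor is at least the Mahler measure $\Mah(A)$. Now \eqref{eq:triv} and $\det W\le1$ give $\log\Mah(A)\le12L/(M-k)\ll\ell^{-4}$. By the theorems of Kronecker and Dobrowolski \cite{Dob}, a non-zero integer polynomial of degree at most $n$ either has $\log\Mah\gg\ell^{-3}$, or is, up to sign, a monomial times a product of cyclotomic polynomials. The second alternative must hold.
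\end{proof}

From now on $M,W,k,A,k_s$ are given by Lemma \ref{lem:rec} for the space $V$ under discussion. Every $s$ with $k_s>0$ has $\phi(s)\le12L$, and hence $s\le n/2$. Put
\[
E:=\log\vol W+k/2.
\]
By \eqref{eq:triv} and (E1), $0\le E\le12L$. The next lemma bounds $\det W$ from below in two steps. Repeated factors of $A$ make $\vol W$ large, and $\det W$ can be much smaller than $\vol W$ only if $A$ nearly vanishes at some $z_i$.

\begin{lemma}\label{lem:det}
\textup{(i)} There is an absolute constant $C_0$ such that, for all integers $1\le\kappa\le k_s$,
\[
E\ge\frac{\phi(s)\kappa^2}2\log\frac M{C_0s\kappa^2}.
\]
Moreover, $E\ge\phi(s)k_s^2$ whenever $s\le L$.

\textup{(ii)} Let $B\ne0$ be a real multiple of $A$ with $\deg B\le\deg A+M/4$, and let $\|B\|_\infty$ be its maximum modulus on the unit circle. Then
\[
\det W\gg\vol W\prod_{i=1}^d\frac{|B(z_i)|}{\|B\|_\infty}.
\]
\end{lemma}

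\begin{proof}
(i) Let $f$ be a real monic polynomial of degree $D$ divisible by $\Phi_s^\kappa$. If $w=(w_0,\dots,w_D)\neq0$ is orthogonal to $f$, then Cauchy--Schwarz gives $w_D^2\le(|f|^2-1)(|w|^2-w_D^2)$. Hence $\log|f|^2\ge w_D^2/|w|^2$.

Let $c_s(i)=\sum_\zeta\zeta^i$, summed over the primitive $s$-th roots of unity. Then $c_s(0)=\phi(s)$, and $c_s^2$ sums to $s\phi(s)$ over a period. With $\mathrm{Leg}_i$ the Legendre polynomials, let
\[
p(u)=\frac1\kappa\sum_{i<\kappa}(2i+1)\mathrm{Leg}_i(1-2u),
\]
so that $p(0)=\kappa$ and $\int_0^1p^2=1$. The $L^2$ Markov inequality \cite{HST} gives $\|p'\|_{L^2[0,1]}\ll\kappa^2$. So the total variation of $p^2$ on $[0,1]$ is $O(\kappa^2)$.

Put $D'=s\lceil(D+1)/s\rceil$ and $w_{D-i}=c_s(i)p(i/D')$. This vector is orthogonal to $f$, since $\deg p<\kappa$. On each period, bound $p^2$ by its average plus its variation. This gives $|w|^2\le\phi(s)(D+C_0s\kappa^2)$, while $w_D^2=\phi(s)^2\kappa^2$. The $i$-th factor of \eqref{eq:gs} involves polynomials of degree at most $k+i$, so
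\[
2\log\vol W\ge\sum_{D=k}^{M-1}\frac{\phi(s)\kappa^2}{D+C_0s\kappa^2}\ge\phi(s)\kappa^2\log\frac M{k+C_0s\kappa^2}\ge\phi(s)\kappa^2\log\frac M{C_0s\kappa^2}-k.
\]
This is the first assertion. For $s\le L$ put $\kappa_*=\lfloor(M/e^2C_0s)^{1/2}\rfloor\ge1$. If $k_s>\kappa_*$, then $E\ge\phi(s)\kappa_*^2\gg M/\log\ell$, which contradicts $E\le12L$. So $k_s\le\kappa_*$, and the logarithm is at least $2$ when $\kappa=k_s$.

(ii) The form $\dist(\cdot,V_M)^2$ on $W$ and the form $\dist(\cdot,W)^2$ on $V_M$ have the same determinant $\Delta$ in orthonormal bases, by the identity $\det(I-UU^*)=\det(I-U^*U)$. Clearly $\det W\ge\Delta^{1/2}\vol W$.

The map $w\mapsto(\langle X^iB,w\rangle)_{0\le i<M/2}$ vanishes on $W$ and has norm at most $\|B\|_\infty$. Together with \eqref{eq:reg}, this shows that for $v\in V$,
\[
\|B\|_\infty\dist(v|_{[0,M)},W)\ge|B(S)v|_{[0,M/2)}\gg|B(S)v|_{[0,M)}.
\]
Take determinants, and note that $B(S)$ acts on $V$ with determinant $\prod_iB(z_i)$.
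\end{proof}

\section{Small ball estimates}\label{sec:ball}

A point of the circle is \emph{resonant} with a root of unity $\zeta$ if $\zeta$ has order $q\le n/2$ and the point is at distance less than $\ell^{-5\phi(q)}$ from $\zeta$. Note that $\ell^{-5\phi(q)}\le e^{-2q}$. We call $\zeta$ \emph{small} if $q\le\ell^2$, and \emph{large} otherwise, in which case $\phi(q)\ge\ell^{3/2}$. Distinct roots of orders $q,q'$ are at distance at least $2\pi/qq'$. So a point is resonant with at most one small root and at most one large root.

Set $\psi_J(v):=\exp(-\sum_{j\in J}\dist(v_j,\bZ)^2)$. It controls characteristic functions through
\begin{equation}\label{eq:cos}
|\cos\pi u|\le\Big(\frac{1+\cos^2\pi u}2\Big)^{1/2}\le e^{-\dist(u,\bZ)^2}.
\end{equation}
We have $\psi_{[0,M)}(v)^T\le\sum_{K\in\bZ^M}e^{-T|v-K|^2}$. If $v\in V_M$ and $|v|\le e^{2L}$, then $\|K\|^2\le\frac32|v-K|^2+1/T$. Hence
\begin{equation}\label{eq:term}
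\int_{v\in V_M,\ |v|\le e^{2L}}e^{-T|v-K|^2}\,dv\ll T^{-d/2}e^{-T\|K\|^2/2}.
\end{equation}
Observe also that Lemma \ref{lem:mass} applies with $s=T/2$, and that $\theta t_M\le\ell^{-23}$.

\begin{proposition}\label{prop:llt}
Suppose that none of $z_1,\dots,z_d$ is resonant. Then $W=\{0\}$. Further, let $J\subset[0,N)$ be an interval with $|J|\ge N/5$, give $V$ the norm $|\cdot|_J$, and let $Y$ be the orthogonal projection of $(\xi_j)_{j\in J}$ onto $V$. For every Borel set $U\subset V$,
\[
\mu(U^-)-C|U|/n\le\bP(Y\in U)\le\mu(U^+)+C|U^+|/n.
\]
Here $\mu$ is the standard Gaussian measure, $|\cdot|$ is Lebesgue measure, $U^+$ is the $2e^{-L}$-neighborhood of $U$, and $U^-$ is the complement of $(U^c)^+$.
\end{proposition}

\begin{proof}
By \eqref{eq:cyc}, $|A(z_i)|/\|A\|_\infty\ge\ell^{-6k}$. Lemma \ref{lem:det}(ii) with $B=A$ then gives $\det W\gg\ell^{-24k}$. This contradicts $\det W\le\theta^k$ unless $k=0$.

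We have $\bE e^{i\pi\langle v,Y\rangle}=\prod_{j\in J}\cos\pi v_j$, and we claim that
\begin{equation}\label{eq:L1}
\int_{|v|_J\le e^{2L}}\Big|\prod_{j\in J}\cos\pi v_j-e^{-\pi^2|v|_J^2/2}\Big|\,dv\ll\frac1n.
\end{equation}
For $|v|_J\le n^{1/4}$, Taylor's formula and \eqref{eq:reg} bound the integrand by $Cn^{-1}|v|_J^4e^{-\pi^2|v|_J^2/2}$. Let $\Omega$ be the rest of the domain, and choose disjoint intervals $J_1,\dots,J_T\subset J$ of length $M$. By H\"older's inequality, $\int_\Omega\psi_J\le\max_i\int_\Omega\psi_{J_i}^T$. Restriction to $J_i$ identifies $V$ with $V_M$, and by \eqref{eq:reg} it contracts lengths by a factor at most $T^C$. So \eqref{eq:term} and Lemma \ref{lem:mass} give
\[
\int_\Omega\psi_J\le T^C\Big(\int_{v\in V_M,\ |v|\ge n^{1/5}}e^{-T|v|^2}dv+\sum_{K\ne0}e^{-T\|K\|^2/2}\Big)\le e^{-\ell^3}.
\]
With \eqref{eq:cos}, this proves \eqref{eq:L1}.

Let $U_0$ be a cube of side $e^{-L}$. There are functions $g^-\le\one_{U_0}\le g^+$ with spectrum in $\{|v|_J\le e^{2L}\}$ and $\|g^\pm-\one_{U_0}\|_1\ll e^{-L}|U_0|$. Indeed, if $g_i^\pm$ are Selberg's majorants and minorants of the sides \cite{Va}, take $g^+=\prod_ig_i^+$ and $g^-=g^+-\sum_i(g_i^+-g_i^-)\prod_{j\ne i}g_j^+$. Fourier inversion and \eqref{eq:L1} give $\bP(Y\in U_0)=\mu(U_0)+O(|U_0|/n)$. Now sum over the cubes of a grid that lie inside $U$, or that meet $U$.
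\end{proof}

We turn to arbitrary points $z=e^{ix}$. For $\eta\in\bC$ let $v(\eta)_j=\re(\eta z^j)/(\pi\sqrt N)$, and define
\[
\Gamma(x):=\int_{|\eta|\le e^L}\psi_{[0,N/5)}(v(\eta))\,d\eta,\qquad\beta(x):=1+\frac T{n\dist(x,\pi\bZ)}.
\]
Esseen's inequality \cite{Ess} bounds the probability that a planar random vector lies in a disc of radius $\rho$ by $C\rho^2$ times the integral of the modulus of its characteristic function over $|\eta|\le1/\rho$. Translating an interval of indices only rotates $\eta$. Hence, for $\rho\ge e^{-L}$ and any interval $J\subset[0,N)$ with $|J|\ge N/5$,
\begin{equation}\label{eq:ess}
\sup_{w\in\bC}\bP(|P_J(x)-w|\le\rho)\ll\rho^2\Gamma(x).
\end{equation}

If $x$ is resonant, its \emph{main root} is the root of largest order with which it is resonant. We denote the order of this root by $q$ and its distance from $x$ by $y$, and we put $\delta:=\min(1,ny)$.

\begin{proposition}\label{prop:ball}
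If $x$ is not resonant, then $\Gamma(x)\ll1$. If $x$ is resonant, $q\le L$ and $\delta\ge n^{-2\phi(q)}$, then $\Gamma(x)\le\exp(C\phi(q)\ell^2)$. If in addition $q\le n^{1/2}$, then
\begin{equation}\label{eq:gamma}
\Gamma(x)\ll\beta(x)\sum_{\kappa\ge0}\delta^{-2\kappa}H^{-\phi(q)\kappa^2/2},\qquad H:=n^{1-\gamma}/q.
\end{equation}
\end{proposition}

\begin{proof}
Take $G=(X-z)(X-\bar z)$. H\"older's inequality and rotation invariance bound $\Gamma(x)$ by $\int_{|\eta|\le e^L}\psi_{[0,M)}(v(\eta))^Td\eta$. The map $\eta\mapsto v(\eta)\in V_M$ has Jacobian
\[
\frac1{2\pi^2N}\Big(M^2-\Big|\sum_{j<M}z^{2j}\Big|^2\Big)^{1/2}\gg\frac1{T\beta(x)}.
\]
By \eqref{eq:term} and Lemma \ref{lem:mass},
\begin{equation}\label{eq:gw}
\Gamma(x)\ll\beta(x)\,\ell^{-23k}/\det W.
\end{equation}
If $x$ is not resonant, then $\beta(x)\ll1$ and $W=\{0\}$, and we are done.

Let $x$ be resonant, and put $\kappa=k_q$. Suppose first that $x$ is resonant with a small root, of order $q_1$ and at distance $y_1$, and that $\kappa_1:=k_{q_1}\ge1$. Let $h$ be the largest multiple of $q_1$ not exceeding $\min(M/4\kappa_1,1/y_1)$. This minimum is at least $\ell^2\ge q_1$, so $h$ is at least half of it, and
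\[
\tfrac12|z^h-1|\ge\min(1,My_1)/30\kappa_1.
\]
Let $B$ be obtained from $A$ by replacing $\Phi_{q_1}^{\kappa_1}$ with $(X^h-1)^{\kappa_1}$. In all other cases put $B=A$ and $\kappa_1=0$. Apply \eqref{eq:cyc} to the remaining cyclotomic factors. We claim that
\begin{equation}\label{eq:B}
2\log\frac{\|B\|_\infty}{|B(z)|}\le12k\log\ell+k+2\kappa_1\log(30\kappa_1)+2\kappa\log\frac{CT}\delta.
\end{equation}
If the main root is small, this follows from $\min(1,My_1)\gg\delta/T$. If the main root is large, then $y_1\ge1/L\ell^2$, so $\min(1,My_1)=1$. In that case also $1/y=n/\delta$ and $2\kappa\ell\le\kappa\phi(q)\le k$, and \eqref{eq:B} follows again.

If $\kappa_1\le\ell^2$, then $2\kappa_1\log(30\kappa_1)\le5k\log\ell$. If $\kappa_1>\ell^2$, the same quantity is at most $\kappa_1^2/\ell\le E/\ell$, by Lemma \ref{lem:det}(i). So \eqref{eq:gw}, \eqref{eq:B} and Lemma \ref{lem:det}(ii) give
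\begin{equation}\label{eq:exp}
\log\frac{\Gamma(x)}{\beta(x)}\le C-\Big(1-\frac1\ell\Big)E+2\kappa\log\frac{CT}\delta.
\end{equation}
Since $E\ge\phi(q)\kappa^2$ and $\delta\ge n^{-2\phi(q)}$, the right side is at most $C+\phi(q)(6\kappa\ell-\kappa^2/2)$. Also $\beta(x)\ll T/\delta$. This proves the bound $\exp(C\phi(q)\ell^2)$. It also proves \eqref{eq:gamma} when $\kappa=0$ or $\kappa>\ell^2$, using the first term of the series. For $1\le\kappa\le\ell^2$, Lemma \ref{lem:det}(i) gives
\[
E\ge\tfrac12\phi(q)\kappa^2\big(\log(n/q)-O(\log\ell)\big).
\]
Then \eqref{eq:exp} bounds $\Gamma(x)/\beta(x)$ by a constant times the $\kappa$-th term of the series.
\end{proof}

\begin{corollary}\label{cor:R}
If $\ell^3\le Q\le n/\ell^{59}$, then $\bP(\cR(Q))\le e^{-3Q/2}$.
\end{corollary}

\begin{proof}
Let $e^{i\alpha}$ be a root of unity of order in $(Q,n/2]$, and put $x=\alpha+e^{-Q}/n^2$. Then $x$ is not resonant with any large root, and it is at distance at least $1/n\ell^2$ from every small root. Proposition \ref{prop:ball} gives $\Gamma(x)\le n$. If $|P(\alpha)|\le e^{-Q}$ then $|P(x)|\le2e^{-Q}$, which has probability $O(ne^{-2Q})$ by \eqref{eq:ess}. There are at most $n^2$ choices of $\alpha$.
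\end{proof}

We will also use \eqref{eq:ess} with weights. Split $[0,N)$ into intervals $J_1,J_2$ of lengths $n$ and $n+1$. If $f_i\ge0$ depends only on the signs in $J_i$, then conditioning on those signs gives, for $\rho\ge e^{-L}$,
\begin{equation}\label{eq:split}
\bE\big[(f_1+f_2)\one\{|P(x)|\le\rho\}\big]\ll\rho^2\Gamma(x)\,(\bE f_1+\bE f_2).
\end{equation}

\section{Counting near-minima}\label{sec:upper}

In this section $\exp(-n/\ell^{59})\le\tau\le1$ and $r:=\tau/n$. Define
\[
\cD:=\{x\in\bT:|1-e^{iqx}|\ge1/q\ell^2\text{ for all }1\le q\le n\},\qquad\cD_+:=\cD\cap[0,\pi].
\]
The complement of $\cD$ has measure $O(1/\ell)$. A point of $\cD$ is at distance at least $(q\ell)^{-2}$ from each root of unity of order $q\le n$, so it is not resonant.

As in \cite{YZ}, we resolve $P(x)$ along and across the velocity $P'(x)$, by writing $a(x)+ib(x)=P(x)\overline{P'(x)}/|P'(x)|$. For fixed $u\in(1/2,2)$, let
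\begin{align*}
\cA_u(x)&:=\{n/\ell\le|P'(x)|\le n\ell,\ |a(x)|\le ur,\ |b(x)|\le ur\},\\
Z_u&:=\frac1{2r}\int_{\cD_+}|P'(x)|\one_{\cA_u(x)}\,dx.
\end{align*}
Each passage of the curve $P$ within distance $ur$ of the origin contributes about $u$ to $Z_u$.

\begin{lemma}\label{lem:mean}
$\bE Z_u=(\lambda u^2+o(1))\tau$.
\end{lemma}

\begin{proof}
Fix $x\in\cD_+$ and put $\sigma^2=n(n+1)/3$. Take $G=(X-e^{ix})^2(X-e^{-ix})^2$ and $J=[0,N)$. The vector $(P(x),P'(x)/\sigma)\in\bR^4$ is a linear image of $Y$. Its covariance is $\frac12\mathrm{Id}+O(\ell^2/n)$, by summation by parts and $|\sin x|\gg\ell^{-2}$.

The event $\cA_u(x)$ corresponds to a set of volume $O(r^2\ell^2)$. Since $r\ge e^{-L/2}$, passing to $U^\pm$ changes the defining parameters by a factor $1+o(1)$. Apply Proposition \ref{prop:llt} to the events $\cA_u(x)\cap\{|P'(x)|>s\}$ and integrate over $s\le n\ell$. This gives
\[
\bE\big[|P'(x)|\one_{\cA_u(x)}\big]=(1+o(1))\frac{(2ur)^2}\pi\cdot\frac{\sigma\sqrt\pi}2+O(r^2\ell^3).
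\]
Multiply by $|\cD_+|/2r=(\pi+o(1))/2r$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\ell^3\le Q\le n/\ell^{59}$. The probability of $\{m_n\le r\}\setminus(\cC\cup\cR(Q))$ is at most $\tau\exp(CQ\ell^2)$. If $Q\le n^{1/2-\e}$, it is at most $(\lambda+o(1))\tau$.
\end{proposition}

The sharp bound relies on two claims about resonant points, whose proofs are postponed to the end of the section. Put
\[
\delta_q:=\tfrac12n^{-1/2}\quad(q\le2),\qquad\delta_q:=n^{-1/2-\phi(q)/4-\gamma\phi(q)}\quad(q\ge3).
\]

\begin{claim}\label{cl:liou}
For $3\le q\le n/2$ there are events $\cB_{q,1},\cB_{q,2}$, depending only on the signs in $J_1,J_2$ respectively and of probability at most $e^{-q\ell^3/5}$, with the following property. Outside them, every primitive $q$-th root of unity $e^{i\alpha}$ satisfies $P(\alpha)=0$ or $|P(\alpha)|\ge5\sqrt n\,\delta_q$.
\end{claim}

\begin{claim}\label{cl:int}
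Let $\cE_*$ be the set of $x\notin\cD$ that are either non-resonant, or satisfy $q\le n^{1/2-\e}$ and $\delta\ge\delta_q$. Then $\int_{\cE_*}\Gamma=o(1)$.
\end{claim}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $\omega:=|P'|+n^{0.9}$. Suppose that $m_n\le r$. Since $|P|$ is even, the minimum is attained at some $x_0\in[0,\pi]$. On $I:=\{|x-x_0|\le r/\omega(x_0)\}$, the bound on $P''$ gives
\[
|P'(x)-P'(x_0)|\le n^{0.6},\qquad|P(x)-P(x_0)-(x-x_0)P'(x_0)|\le rn^{-0.3}.
\]
Thus $|P|\le3r$ on $I$, and $\frac1{2r}\int_I\omega=1+o(1)$. Fix $u>1$. Since $\re(P(x_0)\overline{P'(x_0)})=0$, the event $\cA_u(x)$ holds at each $x\in I$ with $n/\ell\le|P'(x)|\le n\ell$. Also $I\cap\cD\subset\cD_+$. Hence
\begin{equation}\label{eq:three}
\begin{split}
\one\{m_n\le r\}\le{}&(1+o(1))Z_u+\frac1r\int_\cD\omega\,\one\{|P|\le3r,\ |P'|\notin[n/\ell,n\ell]\}\\
&+\frac1r\int_{\bT\setminus\cD}\omega\,\one\{|P|\le3r\}.
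\end{split}
\end{equation}
The first term is handled by Lemma \ref{lem:mean}, and $u$ may be taken arbitrarily close to $1$. The second has expectation $O(\tau/\ell)$. For $|P'|<n/\ell$ this follows from \eqref{eq:ess}. For $|P'|>n\ell$ it follows from \eqref{eq:split} with $f_i=\one\{|P_{J_i}'(x)|>n\ell/2\}$, since $\bE f_i\le e^{-c\ell^2}$ by Hoeffding's inequality.

For the third term put $y_*=rn^{-3/2}$. Let $\cE$ be the set of points outside $\cD$ at distance at least $y_*$ from all roots of unity of order at most $n/2$. If $x$ is within $y_*$ of such a root, move it away from the root by $y_*$. It lands in $\cE$, while $P$ changes by at most $r$ and $\omega$ by at most $1$. So the third term is at most
\begin{equation}\label{eq:third}
\frac3r\int_\cE\omega\,\one\{|P|\le4r\}.
\end{equation}
By \eqref{eq:split} with $f_i=|P_{J_i}'(x)|+n^{0.9}$,
\begin{equation}\label{eq:wt}
\bE\big[\omega(x)\one\{|P(x)|\le4r\}\big]\ll nr^2\Gamma(x).
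\end{equation}

Work outside $\cC\cup\cR(Q)$. Let $x\in\cE$ be resonant with main root $\zeta=e^{i\alpha}$, and suppose that $|P(x)|\le4r$. Then
\begin{equation}\label{eq:near}
0<|P(\alpha)|\le4r+n^{3/2}y\le5n^{3/2}y.
\end{equation}
Since $y<e^{-2q}$ and $\cR(Q)$ fails, we must have $q\le Q$. The algebraic integer $F(\zeta)$ is non-zero and its conjugates have modulus at most $N$, so $|F(\zeta)|\ge N^{1-\phi(q)}$. Therefore $\delta\ge n^{-2\phi(q)}$. So the resonant points in \eqref{eq:third} may be restricted to those satisfying these two inequalities. Proposition \ref{prop:ball} and \eqref{eq:wt} now give the first assertion.

Assume that $Q\le n^{1/2-\e}$. By \eqref{eq:wt} and Claim \ref{cl:int}, the set $\cE_*$ contributes $o(\tau)$ to the expectation of \eqref{eq:third}. It remains to consider points with $n^{-2\phi(q)}\le\delta<\delta_q$. If $q\le2$, then $\re P$ is even about $\alpha$ and $|\re P(\alpha)|\ge N^{-1/2}$, because $N$ is odd. Hence $|\re P(x)|\ge N^{-1/2}-n^{5/2}y^2/2>4r$, and there is no contribution. If $q\ge3$, then \eqref{eq:near} forces $\cB_{q,1}\cup\cB_{q,2}$. By \eqref{eq:split} and Proposition \ref{prop:ball}, the expected integrand on this event is
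\[
\ll n^{3/2}r^2\exp(C\phi(q)\ell^2-q\ell^3/5)\ll r^2.
\]
These points therefore contribute $O(r)=o(\tau)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:liou}]
Let $\Sigma_{a,i}$ be the sum of the $\xi_j$ with $j\in J_i$ and $j\equiv a\pmod q$, and let $\cB_{q,i}=\{\sum_{a\bmod q}\Sigma_{a,i}^2>\ell^3N\}$. Each $\Sigma_{a,i}$ has at most $N/q$ terms, so $\bE\exp(q\Sigma_{a,i}^2/4N)\le\sqrt2$. Hence $\bP(\cB_{q,i})\le2^{q/2}e^{-q\ell^3/4}$.

Outside both events, Parseval's identity gives $\sum_{w^q=1}|F(w)|^2\le4q\ell^3N$. Write $\phi=\phi(q)$ and $\zeta=e^{i\alpha}$, and suppose that $F(\zeta)\ne0$. The product of the moduli of its $\phi$ conjugates is at least $1$, and those corresponding to $\zeta$ and $\bar\zeta$ are equal. By the inequality of arithmetic and geometric means, the product of the others is at most $(\ell^4N)^{(\phi-2)/2}$. Thus $|P(\alpha)|\ge(\ell^4N)^{-\phi/4}\ge5\sqrt n\,\delta_q$.
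\end{proof}

\begin{proof}[Proof of Claim \ref{cl:int}]
At points that are non-resonant or have $\delta=1$, we have $\Gamma\ll\beta$ and $\dist(x,\pi\bZ)\ge1/n$. These points contribute $O(1/\ell+T\ell/n)$. Each main root contributes in addition $O(1/n)$ times the integral of the bound \eqref{eq:gamma} over $\delta\in[\delta_q,1]$. We estimate this integral, writing $\phi=\phi(q)$.

If $\phi=1$, then $\beta\ll T/\delta$ and $H\ge n^{1-2\gamma}$. The integral is
\[
\ll T\ell\sum_{\kappa\ge0}4^\kappa n^{\kappa-(1-2\gamma)\kappa^2/2}\ll n^{3/4}.
\]
If $\phi\ge2$, then $\beta\ll1$ and the integral is $\ll1+\sum_{\kappa\ge1}\delta_q^{1-2\kappa}H^{-\phi\kappa^2/2}$. For $\phi=2$ the terms are at most $n^{(2\kappa-1)(1+2\gamma)-(1-2\gamma)\kappa^2}$, and their sum is $O(n^{4\gamma})$.

For $\phi\ge4$ we use $2\kappa-1\le\kappa^2$, so the sum is $O(1)$ provided that $\delta_q^{-1}H^{-\phi/2}\le1/2$. For a small root, $H\ge n^{1-2\gamma}$, and this quantity is at most $n^{1/2-\phi/4+2\gamma\phi}\le n^{-2/5}$. For a large root, $H\ge n^{1/2+\e-\gamma}$, and it is at most $n^{1/2-3\gamma\phi}$, which is small because $\phi\ge\ell^{3/2}$.

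There are $O(1)$ roots with $\phi\le2$, and at most $n^{1-2\e}$ roots in all. Their total contribution is $O(n^{-1/4}+n^{-2\e})$.
\end{proof}

\section{The second moment and proofs of the theorems}\label{sec:lower}

Now let $\exp(-n/\ell^{60})\le\tau\le1$ and $r=\tau/n$. Fix $u\in(1/2,1)$, and put
\[
Z:=Z_u,\qquad\cG:=\{\|P''\|_\infty\le n^2\ell\}\setminus(\cC\cup\cR).
\]
The event $\cG^c$ can be far more likely than $\tau$. To discard it, we show that the behaviour of $F$ at a root of unity has little influence on small values in $\cD$.

\begin{lemma}\label{lem:swap}
Let $x\in\cD$ and $q\le n/2$, and let $\cB$ be an event determined by $F$ modulo $X^q-1$. Then
\[
\bP\big(\cB\cap\{|P(x)|\le2r\}\big)\ll q^2\ell^4r^2\,\bP(\cB)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $z=e^{ix}$. The interval $[N/4,3N/4]$ contains two consecutive multiples of $q$. One of them, say $h$, satisfies $|1-z^h|\ge|1-z^q|/2\ge1/2q\ell^2$. Let $J=[0,\lfloor N/4\rfloor)$. Condition on the sums $\xi_j+\xi_{j+h}$ for $j\in J$, and on all signs outside these pairs. This determines whether $\cB$ occurs.

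The set $J'=\{j\in J:\xi_j\ne\xi_{j+h}\}$ is a uniformly random subset of $J$. Conditionally, $F(z)$ is a constant plus $(1-z^h)\sum_{j\in J'}\xi_jz^j$, with independent signs. By Esseen's inequality, the conditional probability that $|P(x)|\le2r$ is $O(q^2\ell^4r^2g)$, where
\[
g:=\int_{|\eta|\le e^L}\prod_{j\in J'}|\cos\pi v(\eta)_j|\,d\eta.
\]
Minkowski's integral inequality and \eqref{eq:cos} give
\[
(\bE g^2)^{1/2}\le\int_{|\eta|\le e^L}\prod_{j\in J}\Big(\frac{1+\cos^2\pi v(\eta)_j}2\Big)^{1/2}d\eta\le\Gamma(x)\ll1.
\]
Now apply Cauchy--Schwarz to $\bE[g\one_\cB]$.
\end{proof}

\begin{lemma}\label{lem:moments}
We have $\bE[Z\one_{\cG^c}]=o(\tau)$ and $\bE[Z^2\one_\cG]\le\bE Z+O(\tau^2)$.
\end{lemma}

\begin{proof}
Note that $Z\le\frac{n\ell}r\int_{\cD_+}\one\{|P|\le2r\}$. Hoeffding's inequality on a mesh of spacing $n^{-2}$ gives $\bP(\|P_{J_i}''\|_\infty>n^2\ell/2)\le e^{-c\ell^2}$. By \eqref{eq:split}, the event $\|P''\|_\infty>n^2\ell$ contributes $o(\tau)$ to $\bE Z$.

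Let $\cC_q=\{\Phi_q\mid F\}$. Then $\bP(\cC_q)\le2^{-\phi(q)}$, since $1,\zeta,\dots,\zeta^{\phi(q)-1}$ are linearly independent over $\mathbb Q$ for a primitive $q$-th root $\zeta$. Also $\bP(\cC_q)\ll n^{-1/2}$, by the Erd\H os--Littlewood--Offord inequality. Split $\cR$ in the same way, according to the order of the root. By Lemma \ref{lem:swap} and Corollary \ref{cor:R}, the orders $q\le n/2$ contribute
\[
\ll\tau\ell^5\sum_{q\le n/2}q^2\big(\bP(\cC_q)^{1/2}+\bP(\cR)^{1/2}\big)=o(\tau).
\]
The events $\cC_q$ with $q>n/2$ have total probability at most $e^{-n/\ell}$, while $Z\le e^L$ always. This proves the first assertion.

For the second, write $Z^2$ as an integral over pairs $x,x'\in\cD_+$. Suppose that $\cG$, $\cA_u(x)$ and $\cA_u(x')$ hold, and that $|x'-x|\le n^{-1.1}$. Between $x$ and $x'$ we have $P'=(1+o(1))P'(x)$. This forces $|x'-x|\le8r/|P'(x)|$, and then
\[
a(x')=a(x)+(x'-x)|P'(x)|+o(r).
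\]
For a given $x$, these $x'$ contribute at most $u+o(1)\le1$ to $Z$. So close pairs contribute at most $\bE Z$ to the second moment.

Now let $|x'-x|>n^{-1.1}$, and put $\Delta=\min(1,n|x'-x|)$. Let $J\subset[0,N)$ be an interval with $|J|\ge N/5$. The Hermitian covariance matrix of $(P_J(x),P_J(x'))$ has one eigenvalue $\gg1$ and one $\gg\Delta^2\ge n^{-1/5}$. The expectations of products without conjugation are $O(\ell^2/n)$, since $2x$, $x+x'$ and $2x'$ are at distance $\gg\ell^{-2}$ from $2\pi\bZ$. So the real covariance matrix has determinant $\gg\Delta^4$. Proposition \ref{prop:llt}, with roots $e^{\pm ix}$ and $e^{\pm ix'}$, gives
\[
\sup_{w,w'\in\bC}\bP\big(|P_J(x)-w|\le2r,\ |P_J(x')-w'|\le2r\big)\ll r^4\Delta^{-2}.
\]
Split $[0,N)$ into three intervals of nearly equal length. Then $|P'(x)||P'(x')|$ is bounded by a sum of nine products. Each has expectation at most $n^2$ and is independent of the signs in at least one of the three intervals. Conditioning as in \eqref{eq:split}, we find that distant pairs contribute
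\[
\ll n^2r^2\iint_{|x'-x|>n^{-1.1}}\Delta^{-2}\,dx\,dx'\ll\tau^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
The bound on $\bP(\cR)$ is Corollary \ref{cor:R}. The upper bound is Proposition \ref{prop:upper}, since $m_n>0$ excludes $\cC$.

For the lower bound, Cauchy--Schwarz and Lemmas \ref{lem:mean} and \ref{lem:moments} give
\[
\bP(\{Z>0\}\cap\cG)\ge\frac{(\bE[Z\one_\cG])^2}{\bE[Z^2\one_\cG]}\ge\lambda u^2\tau\big(1-O(\tau)-o(1)\big).
\]
If $\cA_u(x)$ holds, then $|P|\le ur+o(r)\le r$ at the point $x-a(x)/|P'(x)|$. So $Z>0$ implies $m_n\le r$. Proposition \ref{prop:upper}, with $\tau/n$ in place of $\tau$, shows that $\bP(\{m_n=0\}\cap\cG)\ll\tau/n$. Subtract this and let $u\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
In the stated range $\bP(\cR)=o(\tau)$, so this follows from Theorem \ref{thm:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
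Apply Proposition \ref{prop:upper} and Corollary \ref{cor:R} with $\tau=ne^{-t}$ and $Q=t/\ell^3$. The probability is at most $ne^{-t+Ct/\ell}+e^{-3Q/2}\le e^{-Q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prime}]
Modulo $2$ we have $F\equiv(X^N-1)/(X-1)$, and all roots of this polynomial have order $N$. So $\Phi_q\mid F$ forces the odd part of $q$ to be $N$. Comparing degrees gives $F=\pm\Phi_N$ or $F=\pm\Phi_{2N}$, and hence $\bP(\cC)=4\cdot2^{-N}$. For $\exp(-n^{1/2-\e})\le\tau\le1$ the bound now follows from Proposition \ref{prop:upper} and Corollary \ref{cor:R}. Smaller $\tau$ are covered by monotonicity, and for $\tau>1$ the bound is trivial because $\lambda>1$.
\end{proof}

\end{document}
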